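\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof that sharply 2-transitive linear groups\\ of permutational characteristic not 2 split}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\pchar}{\operatorname{p-char}}

\begin{document}
\maketitle

\section*{Abstract}
A sharply $2$-transitive group splits if it is the affine group $N^\times\ltimes N$ of a near-field $N$. Glasner and Gulko proved that a sharply $2$-transitive group $\Gamma\le\GL_n(F)$ splits when $\Char(F)\ne2$ and $\pchar(\Gamma)\ne2$. We give a short proof, valid over every field, from textbook properties of Borel subgroups. The main one is that any two Borel subgroups share a maximal torus.

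\section{Introduction}

A permutation group is sharply $2$-transitive if any ordered pair of distinct points is carried to any other by exactly one of its elements. The basic example is the group $N^\times\ltimes N$ of maps $x\mapsto ax+b$, $a\neq0$, of a near-field $N$ (Definition \ref{def:nf}). Groups of this form are called \emph{split}. Zassenhaus \cite{Z} showed that every finite sharply $2$-transitive group splits, and Tits \cite{T} did the same for locally compact connected groups.

It was long conjectured that splitting always holds, until Rips, Segev and Tent \cite{RST} found counterexamples. There are even counterexamples inside $\mathrm{SL}_3(\mathbb R)$ \cite{GG2} and $\mathrm{SL}_3(\mathbb Z)$ \cite{AA}. In these no involution fixes a point, which is the meaning of $\pchar(\Gamma)=2$. For linear groups this is the only case in which splitting can fail.

\begin{theorem}\label{thm:main}
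Let $F$ be any field and let $\Gamma\le\GL_n(F)$ be a sharply $2$-transitive group with $\pchar(\Gamma)\ne2$. Then $\Gamma\cong N^\times\ltimes N$ for some near-field $N$.
\end{theorem}

The theorem is due to Glasner and Gulko \cite{GG1} when $\Char(F)\ne2$. Glauberman, Mann and Segev \cite{GMS} removed that restriction. Our contribution is the proof.

The difficulty is to find a non-trivial abelian normal subgroup when $\Gamma$ is infinite. We do this in two steps, each a few lines long. Let $G$ be the Zariski closure of $\Gamma$ and let $\sigma$ be an involution fixing a point. First, $2$-transitivity allows only two characteristic polynomials for the commutators of $\sigma$ with elements of $G$, so its commutators with elements of $G^0$ are unipotent. Second, comparing two determinants on a maximal torus shows that $\sigma$ then normalizes every Borel subgroup of $G^0$. A non-trivial solvable normal subgroup of $\Gamma$ results at once. Neither step depends on the characteristic.

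From \cite{GG1} we keep the plan of studying the central involution of a point stabilizer inside the Zariski closure. The proof there goes on to construct a generically $2$-transitive action, and uses the reductivity of centralizers of semisimple elements together with Brundan's theorem \cite{Br} that a proper reductive subgroup of a connected reductive group has no dense double coset. None of this is needed here.

The idea of passing through unipotence appears in \cite{GMS}. It is proved there that a linear group generated by a conjugation-closed set of involutions is solvable if the pairwise products all have odd order, or are all unipotent. These theorems cover finite groups, for which they are statements of the type of Glauberman's $Z^*$-theorem. We avoid such statements by working only with the connected group $G^0$. (This comparison is with the stated results of \cite{GMS}; we have not had access to its proofs.)

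For simple groups, the statement of our second step can also be read off from the case-by-case classification, by Guralnick, Malle and Tiep \cite{GMT} and by Guralnick and Malle \cite{GM}, of the pairs of conjugacy classes whose product is a finite union of classes. We do not use that classification. The device of studying an automorphism $\theta$ through a maximal torus of $B\cap\theta(B)$ is familiar from the theory of symmetric varieties; see Vust \cite{V} and Springer \cite{S}.

\section{Preliminaries}

Everything in this section is standard. The facts about permutation groups can be found in \cite{K} and \cite{DM}. We include their proofs, so that the only results quoted are (A1)--(A3) below.

\subsection{Sharply $2$-transitive groups}

Groups act on the left, $|\Omega|\ge2$, and $\Gamma_\omega$ denotes the stabilizer of $\omega\in\Omega$ in a group $\Gamma\le\Sym(\Omega)$. A non-trivial normal subgroup of a $2$-transitive group is transitive, since its orbits form an invariant partition. In a sharply $2$-transitive group, two elements that agree at two points are equal.

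\begin{defi}
A sharply $2$-transitive group $\Gamma$ has \emph{permutational characteristic different from $2$}, written $\pchar(\Gamma)\neq2$, if some involution of $\Gamma$ fixes a point.
\end{defi}

\begin{lemma}\label{lem:inv}
If $\Gamma$ is sharply $2$-transitive and $\pchar(\Gamma)\ne2$, then each $\Gamma_\omega$ contains exactly one involution. In particular, this involution is central in $\Gamma_\omega$.
\end{lemma}

\begin{proof}
Existence follows from transitivity. Let $\sigma,\tau\in\Gamma_\omega$ be involutions and let $x\ne\omega$. Neither of them fixes $x$, so some $\gamma\in\Gamma_x$ sends $\tau x$ to $\sigma x$. Both $\gamma\tau\gamma^{-1}$ and $\sigma$ interchange $x$ and $\sigma x$, so they are equal. Comparing their fixed points gives $\gamma\omega=\omega$. Hence $\gamma=1$ and $\tau=\sigma$.
\end{proof}

\begin{lemma}\label{lem:finite}
A finite sharply $2$-transitive group $\Gamma$ with $\pchar(\Gamma)\ne2$ has a non-trivial abelian normal subgroup.
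\end{lemma}

\begin{proof}
Let $m=|\Omega|$, let $J$ be the set of involutions, and let $A$ consist of $1$ and the elements without fixed points. Then $|A|=m(m-1)-m(m-2)=m$, and $|J|\ge m$ by Lemma \ref{lem:inv}. Two involutions that agree at a point either both fix it or both interchange it with its image, and in either case they are equal. So for every $\sigma\in J$ we have $\sigma J\subseteq A$, and hence $\sigma J=A$. It follows that $A=JJ$ and, taking inverses, that $A=J\sigma$. Thus $AA=(J\sigma)(\sigma J)=A$, and $A$ is a normal subgroup. It is abelian because conjugation by $\sigma$ inverts every element of $\sigma J$.
\end{proof}

\subsection{Near-fields}

\begin{defi}\label{def:nf}
A \emph{near-field} is an abelian group $(N,+)$ with a multiplication under which $N^\times=N\setminus\{0\}$ is a group, and which satisfies $a(b+c)=ab+ac$ and $a0=0a=0$ for all $a,b,c\in N$.
\end{defi}

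\begin{lemma}[cf.\ {\cite[Theorem 7.6C]{DM}}]\label{lem:nf}
If a sharply $2$-transitive group $\Gamma$ has a non-trivial abelian normal subgroup $N$, then $N$ is the additive group of a near-field and $\Gamma\cong N^\times\ltimes N$.
\end{lemma}

\begin{proof}
The group $N$ is transitive and abelian, hence regular. So $\Gamma=\Gamma_\omega\ltimes N$, and the conjugation action of $\Gamma_\omega$ on $N$ is equivalent to its action on $\Omega$. Write $N$ additively. Then $\Gamma_\omega$ acts by automorphisms on $N$ and regularly on $N\setminus\{0\}$. Fix $e\in N\setminus\{0\}$, and for $a\neq0$ let $h_a\in\Gamma_\omega$ be the element sending $e$ to $a$. Define $ab=h_a(b)$ for $a\neq0$, and $0b=0$. The additivity of $h_a$ gives $a(b+c)=ab+ac$ and $a0=0$. For $a,b\neq0$, evaluation at $e$ gives $h_{ab}=h_ah_b$. Hence $N^\times$ is a group, and $a\mapsto h_a$ identifies it with $\Gamma_\omega$.
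\end{proof}

\subsection{Algebraic groups}

Let $G$ be a connected linear algebraic group over an algebraically closed field $k$. A Borel subgroup is a maximal closed connected solvable subgroup. Homomorphisms of algebraic groups preserve unipotence, so characters are trivial on unipotent elements. We use the following facts from Borel's book \cite{Bo}.

\begin{description}
\item[(A1)] Every Borel subgroup of $G$ is its own normalizer. The Borel subgroups of $G$ are the preimages of those of the reductive group $G/R_u(G)$, where $R_u(G)$ is the unipotent radical \cite[11.14, 11.16, 11.21]{Bo}.
\item[(A2)] If $G$ is reductive, any two Borel subgroups contain a common maximal torus of $G$ \cite[14.13]{Bo}.
\item[(A3)] If $G$ is reductive, $T$ is a maximal torus and $B\ge T$ is a Borel subgroup, then the non-zero weights of $T$ on $\Lie B$ have multiplicity one and form a system of positive roots $\Phi(B)$. This system determines $B$ among the Borel subgroups containing $T$ \cite[13.18, 14.1]{Bo}.
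\end{description}

For a Borel subgroup $B$, define the character
\[
\delta_B\colon B\to k^\times,\qquad \delta_B(b)=\det\big(\Ad(b)|_{\Lie B}\big).
\]

\begin{lemma}\label{lem:delta}
Let $B,B'$ be Borel subgroups of a connected reductive group. If $\delta_B=\delta_{B'}$ on $B\cap B'$, then $B=B'$.
\end{lemma}

\begin{proof}
By (A2) there is a maximal torus $T\le B\cap B'$. Write characters of $T$ additively. By (A3), $\delta_B|_T$ is the sum of the roots in $\Phi(B)$, and likewise for $B'$. Put $S=\Phi(B)\setminus\Phi(B')$. Then $\Phi(B')\setminus\Phi(B)=-S$, so
\[
0=\delta_B|_T-\delta_{B'}|_T=2\sum_{\alpha\in S}\alpha .
\]
A non-empty sum of positive roots is non-zero. Hence $S$ is empty, $\Phi(B)=\Phi(B')$, and $B=B'$.
\end{proof}

\section{Proof of the theorem}

In the infinite case, sharpness serves only to supply a central element of the point stabilizer. We prove the following statement.

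\begin{theorem}\label{thm:abelian}
Let $F$ be a field and let $\Gamma\le\GL_n(F)$ be an infinite group acting faithfully and $2$-transitively on $\Omega$. If the centre of $\Gamma_\omega$ contains an element $\sigma\ne1$, then $\Gamma$ has a non-trivial abelian normal subgroup.
\end{theorem}

Let $k$ be an algebraic closure of $F$, let $G$ be the Zariski closure of $\Gamma$ in $\GL_n(k)$, and let $G^0$ be its identity component.

\begin{prop}\label{prop:unip}
Under the hypotheses of Theorem \ref{thm:abelian}, the commutator $c(g)=g^{-1}\sigma g\sigma^{-1}$ is unipotent for every $g\in G^0$.
\end{prop}

\begin{proof}
Let $\chi(g)$ be the characteristic polynomial of $c(g)$. Its coefficients are regular functions of $g\in G$. Since $\Gamma_\omega$ centralizes $\sigma$, we have
\[
c(h_1gh_2)=h_2^{-1}c(g)h_2\qquad(h_1,h_2\in\Gamma_\omega).
\]
By $2$-transitivity, $\Gamma$ consists of two double cosets of $\Gamma_\omega$. So $\chi$ takes at most two values on $\Gamma$, and by density at most two on $G$. It is therefore constant on the connected set $G^0$, where its value is $\chi(1)=(x-1)^n$.
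\end{proof}

\begin{prop}\label{prop:borel}
Let $L$ be a connected linear algebraic group over $k$, and let $\theta$ be an automorphism of the algebraic group $L$ such that $g^{-1}\theta(g)$ is unipotent for all $g\in L$. Then $\theta(B)=B$ for every Borel subgroup $B$ of $L$.
\end{prop}

\begin{proof}
The hypothesis passes to $L/R_u(L)$, so by (A1) we may assume that $L$ is reductive. Put $B'=\theta^{-1}(B)$ and let $t\in B\cap B'$. Both $t$ and $\theta(t)$ lie in $B$, so $t^{-1}\theta(t)$ is a unipotent element of $B$. Hence
\[
\delta_B(t)=\delta_B(\theta(t))=\delta_{B'}(t),
\]
where the second equality holds because $\theta\colon B'\to B$ is an isomorphism of algebraic groups. By Lemma \ref{lem:delta}, $B=B'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
Let $K\unlhd\Gamma$ be the kernel of the conjugation action of $\Gamma$ on the set of Borel subgroups of $G^0$. By Proposition \ref{prop:unip}, Proposition \ref{prop:borel} applies to $L=G^0$ and $\theta(g)=\sigma g\sigma^{-1}$. Thus $\sigma\in K$. Being non-trivial, $K$ is transitive on the infinite set $\Omega$, so it is infinite. Its finite index subgroup $K\cap G^0$ is therefore a non-trivial normal subgroup of $\Gamma$. By (A1) this subgroup lies in a Borel subgroup of $G^0$, so it is solvable. The last non-trivial term of its derived series is abelian and normal in $\Gamma$.
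\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $\Gamma$ has a non-trivial abelian normal subgroup, by Lemma \ref{lem:finite} if it is finite, and by Lemma \ref{lem:inv} and Theorem \ref{thm:abelian} if it is infinite. Now apply Lemma \ref{lem:nf}.
\end{proof}

\end{document}
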